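\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\prend}{$\quad \hfill \Box$}

\begin{document}
\small

\title{\bf Non-central sections in Milman's variant of the Busemann-Petty and Shephard problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Giannopoulos and Koldobsky proved that $|K|\ls |D|$ whenever the $(n-k)$-dimensional projections of a convex body $K\subset\R^n$ are no larger than the corresponding central sections of a compact set $D$. We show that, up to codimension almost $n/2$, the sections need not be central. If $n$ is large, $1\ls k\ls \frac n2-n^{3/4}\log n$, and $K,D$ are compact sets with
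\begin{equation*}|P_F(K)|\ls \max_{x\in\R^n}|D\cap (x+F)|\end{equation*}
for all $F\in G_{n,n-k}$, then $|K|\ls |D|$. The proof rests on a sharp isoperimetric inequality for maximal sections. We also obtain a version in arbitrary codimension, and we show that the statement fails for sections of dimension one and two.
\end{abstract}

\section{Introduction}

Busemann and Petty \cite{BP} asked whether central sections can be used to compare volumes:
\begin{quote}{\sl If every central hyperplane section of an origin-symmetric convex body $K\subset\R^n$ has volume at most that of the same section of another such body $D$, must $|K|\ls |D|$?}\end{quote}
This is so exactly when $n\ls 4$. Shephard's question, with projections in place of sections, has a negative answer for $n\gr 3$; see \cite{Gardner} for both problems. V.~Milman suggested comparing the projections of $K$ with the sections of $D$, and Giannopoulos and Koldobsky \cite{GK} settled his problem in every codimension $k$: if $K$ is a convex body, $D$ is compact and
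\begin{equation}\label{eq:GK}|P_F(K)|\ls |D\cap F|\qquad\hbox{for all } F\in G_{n,n-k},\end{equation}
then $|K|\ls |D|$.

Later work has sharpened the part of their argument that concerns $K$. E.~Milman and Yehudayoff \cite{MY} proved Lutwak's affine strengthening of the required inequality for mean projections. Karasev, Petrunin and Plakhov \cite{KPP} extended that inequality to all compact sets, so the convexity of $K$ is not needed. Hosle studied versions for measures and the reverse comparison \cite{Hosle1,Hosle2}.

This note concerns $D$. Translating $D$ does not affect the conclusion, but it does affect \eqref{eq:GK}, which requires all the sections to pass through one point. The weakest hypothesis that removes this defect lets every direction choose its own section.

\begin{question}\label{question}Let $K$ and $D$ be compact subsets of $\R^n$ such that
\begin{equation}\label{eq:hyp}|P_F(K)|\ls \max_{x\in\R^n}|D\cap (x+F)|\end{equation}
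for all $F\in G_{n,n-k}$. Does it follow that $|K|\ls |D|$?
\end{question}

Throughout, $m=n-k$ is the dimension of the sections. For convex $D$, Fradelizi's comparison of maximal sections with sections through the centroid \cite{Fradelizi}, combined with \cite{GK}, gives $|K|^{1/n}\ls\frac{n+1}{m+1}|D|^{1/n}$. For compact $D$ the question is of Kakeya type. When $k<n/2$, the $L^2$ argument of Falconer \cite{Falconer} yields the conclusion up to a constant depending on $n$; see also \cite{OS,Christ1}. Our main result gives the constant $1$ in almost all of this range.

\begin{theorem}\label{th:main}There is an absolute constant $n_0$ with the following property. Let $n\gr n_0$ and
\begin{equation}\label{eq:range}1\ls k\ls \frac n2-n^{3/4}\log n.\end{equation}
If the compact sets $K,D\subset\R^n$ satisfy \eqref{eq:hyp} for all $F\in G_{n,n-k}$, then $|K|\ls |D|$. If moreover $|K|=|D|>0$, then $D$ is a Euclidean ball up to a null set.
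\end{theorem}

The theorem is a consequence of a sharp inequality for maximal sections. Let $\omega_n$ be the volume of the Euclidean unit ball, and set
\begin{equation*}M_k(D)=\frac{1}{\omega_m}\int_{G_{n,m}}\sup_{x\in\R^n}|D\cap (x+F)|\,d\nu_{n,m}(F).\end{equation*}
If $|D|>0$, let $\alpha(D)$ be the infimum of $|D\triangle B'|/|D|$ over all balls $B'$ of volume $|D|$. If $|D|=0$, put $\alpha (D)=0$.

\begin{theorem}\label{th:max}Let $n\gr n_0$ and let $k$ satisfy \eqref{eq:range}. For every compact set $D\subset\R^n$,
\begin{equation}\label{eq:max}M_k(D)\ls \bigl(1-c_n\alpha(D)^2\bigr)\left(\frac{|D|}{\omega_n}\right)^{\frac{n-k}{n}},\end{equation}
where $c_n=\frac{1}{80n}\exp(-n^{1/4}\log n)$. Balls give equality.
\end{theorem}

In higher codimension the sections can still be moved, inside a subspace of almost twice their dimension. This improves the theorem of \cite{GK} for every $n$, once $m$ exceeds an absolute constant.

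\begin{theorem}\label{th:flags}There is an absolute constant $m_0$ with the following property. Let $m_0\ls m<l\ls n$ and $l\ls 2m-4m^{3/4}\log m$. If $K,D\subset\R^n$ are compact and
\begin{equation*}|P_F(K)|\ls \max_{x\in H}|D\cap (x+F)|\end{equation*}
for all subspaces $F\subset H$ of dimensions $m$ and $l$, then $|K|\ls |D|$.
\end{theorem}

Unlike the central case, Question \ref{question} needs some restriction on $m$. For convex $D$, however, the possible loss tends to zero as $m\to\infty$, uniformly in $n$.

\begin{theorem}\label{th:small}{\rm (i)} Let $m\in\{1,2\}$ and $n>m$. There are a ball $K$ and a convex body $D$ in $\R^n$ which satisfy \eqref{eq:hyp} for all $F\in G_{n,m}$, although $|K|>|D|$.

{\rm (ii)} Let $1\ls m\ls n-1$. If a compact set $K$ and a convex body $D$ satisfy \eqref{eq:hyp} for all $F\in G_{n,m}$, then
\begin{equation*}|K|^{\frac1n}\ls \bigl(2e(m+1)\bigr)^{\frac{k}{2mn}}|D|^{\frac1n}.\end{equation*}
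\end{theorem}

These results fall short of a complete answer. One would like Theorem \ref{th:main} to hold for all $n$ as soon as $m$ exceeds an absolute constant. We do not know whether it does, even for convex $D$, and our method stops at $k=n/2$.

The proof of Theorem \ref{th:max} starts, as in \cite{Falconer}, from Fourier inversion and the Cauchy-Schwarz inequality. The main point is the choice of the weight, which is a truncated power series of the reciprocal of the Fourier transform of the ball. Its coefficients are positive, so maximal sections are controlled by a positive combination of Riesz energies, and for the ball this bound is exact up to a very small error. A stability estimate for Riesz energies absorbs the error.

Section \ref{sect2} deduces Theorems \ref{th:main} and \ref{th:flags} from Theorem \ref{th:max}. The stability estimate is proved in Section \ref{sect3}, Theorem \ref{th:max} in Section \ref{sect4}, and Theorem \ref{th:small} in Section \ref{sect5}.

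\section{Milman's variant for non-central sections}\label{sect2}

We write $B$ for the Euclidean unit ball of $\R^n$ and $\sigma$ for the uniform probability measure on $S^{n-1}$. The Haar probability measure on the Grassmannian $G_{n,m}$ is $\nu_{n,m}$, and $P_F$ is the orthogonal projection onto $F$. The symbol $|\cdot|$ stands for volume in the appropriate dimension, and also for the Euclidean norm. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$. In Sections \ref{sect3} and \ref{sect4}, $n$ is larger than a suitable absolute constant, and the constants in $O(\cdot)$ are absolute.

We need two known inequalities, valid for $1\ls m\ls n-1$.
\begin{enumerate}
\item {\sl Mean projections.} Every compact set $K\subset\R^n$ satisfies
\begin{equation}\label{eq:shadow}\left(\frac{|K|}{\omega_n}\right)^{\frac mn}\ls\frac1{\omega_m}\int_{G_{n,m}}|P_F(K)|\,d\nu_{n,m}(F).\end{equation}
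For convex bodies this is one of Aleksandrov's inequalities. The general case is proved in \cite{KPP}.
\item {\sl Mean central sections.} Every compact set $D\subset\R^n$ satisfies
\begin{equation}\label{eq:central}\frac1{\omega_m}\int_{G_{n,m}}|D\cap F|\,d\nu_{n,m}(F)\ls\left(\frac{|D|}{\omega_n}\right)^{\frac mn}.\end{equation}
Indeed, the left hand side equals $\frac{m}{n\omega_n}\int_D|x|^{m-n}dx$, which for a given volume is largest for a centered ball.
\end{enumerate}

\noindent {\bf Proof of Theorem \ref{th:main}.} Integrate \eqref{eq:hyp} and use \eqref{eq:shadow} and \eqref{eq:max}. This gives
\begin{equation*}\left(\frac{|K|}{\omega_n}\right)^{\frac mn}\ls M_k(D)\ls\bigl(1-c_n\alpha(D)^2\bigr)\left(\frac{|D|}{\omega_n}\right)^{\frac mn}.\end{equation*}
Hence $|K|\ls |D|$. If $|K|=|D|>0$ then $\alpha(D)=0$, so $D$ is a ball up to a null set. \prend

\medskip

\noindent {\bf Proof of Theorem \ref{th:flags}.} For large $m$ we have $2l^{3/4}\log l\ls 4m^{3/4}\log m$, so $l-m\ls l/2-l^{3/4}\log l$. Fix $H\in G_{n,l}$ and apply Theorem \ref{th:main} in $H$ to the sets $P_H(K)$ and $D\cap H$. We get $|P_H(K)|\ls |D\cap H|$. If $l=n$ we are done. Otherwise, integrate over $H$ and apply \eqref{eq:shadow} and \eqref{eq:central} in dimension $l$. \prend

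\begin{remark}\rm The stability and separation estimates of \cite{GK} extend to this setting with the same constant. Let $n,k$ be as in Theorem \ref{th:main} and let $t\in\R$. If $|P_F(K)|\ls\max_x|D\cap(x+F)|+t$ for all $F\in G_{n,m}$, then the first proof above gives
\begin{equation*}|K|^{\frac mn}\ls\bigl(1-c_n\alpha(D)^2\bigr)|D|^{\frac mn}+\frac{\omega_n^{m/n}}{\omega_m}\,t.\end{equation*}
\end{remark}

\section{Estimates for Riesz energies}\label{sect3}

Stability of the ball as a maximizer of Riesz energies is known in each fixed dimension \cite{FP,BC}. We need a version with control on the dependence on $n$. As in those papers, we expand in spherical harmonics near the ball. We reduce to that case by a continuous deformation, following an idea of Christ \cite{Christ2}; see also \cite{FL}.

Set
\begin{equation*}\tau=n^{3/4}\log n,\qquad \delta=n^{-4},\qquad d_0=\exp(-n^{1/4}\log n).\end{equation*}
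For a bounded measurable set $A$ of volume $\omega_n$, let $f_A={\bf 1}_A/\omega_n$. For $0<s<n$ and a signed measure $\eta$, let
\begin{equation}\label{eq:energy}\|\eta\|_s^2=\iint\frac{d\eta(x)\,d\eta(y)}{|x-y|^s}=\gamma_{s}\int_{\R^n}|\widehat\eta(\xi)|^2|\xi|^{s-n}d\xi,\end{equation}
where $\gamma_s>0$ depends only on $n$ and $s$. We use the last expression to define $\|\cdot\|_s$ for derivatives of measures as well. Since $-\Delta|x|^{-s}=s(n-2-s)|x|^{-s-2}$, we have $\gamma_s=s(n-2-s)\gamma_{s+2}$ for $s<n-2$.

From now on $1\ls s\ls n-\tau$. We use the following standard facts.
\begin{enumerate}
\item {\sl Rearrangement.} If $|\eta|\ls 1/\omega_n$ and $\int|\eta|=a$, then Riesz's rearrangement inequality and the bathtub principle \cite{LL} give
\begin{equation}\label{eq:riesz}\|\eta\|_s^2\ls a^{2-s/n}\|f_B\|_s^2.\end{equation}
\item {\sl Eigenvalues.} By the Funk-Hecke formula (see \cite{Beckner}), the kernel $|\theta-\theta'|^{-s}$ acts on the spherical harmonics of degree $j$ in $L^2(\sigma)$ as multiplication by
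\begin{equation*}\lambda_j(s)=\frac{2^{n-2-s}\,\Gamma(\frac n2)\Gamma(\frac{n-1-s}2)}{\sqrt\pi\,\Gamma(n-1-\frac s2)}\prod_{i=0}^{j-1}\frac{s/2+i}{n-1-s/2+i}.\end{equation*}
Write $\lambda_j=\lambda_j(s)$. These numbers decrease with $j$, and the formula shows that
\begin{equation}\label{eq:eigen}\lambda_0\ls 2n\lambda_1,\qquad \lambda_2\ls(1-n^{-1/4})\lambda_1,\qquad \lambda_0(s+2)\ls n\lambda_0.\end{equation}
By the Cauchy-Schwarz inequality, also $\lambda_0(s+1)\ls n\lambda_0$.
\item {\sl Polarization.} Let $H$ be a half-space and let $A'$ be the reflection of $A$ in $\partial H$. The polarization $A^H$ equals $A\cup A'$ in $H$ and $A\cap A'$ outside $H$. It has the same volume as $A$, and $\|f_{A^H}\|_s\gr\|f_A\|_s$. A suitable sequence of successive polarizations of $A$ converges to $B$ in measure. See \cite{BS,VS}.
\end{enumerate}
Let $\sigma_r$ be the image of $\sigma$ under $\theta\mapsto r\theta$. For a function $u$ on $S^{n-1}$, $u\sigma_r$ denotes the image of $u\,d\sigma$. Since $f_B=\int_0^1nr^{n-1}\sigma_r\,dr$ and $\|\sigma_r\|_s^2=r^{-s}\lambda_0$, Minkowski's inequality gives
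\begin{equation}\label{eq:ballenergy}\|f_B\|_s^2\ls 4\lambda_0\ls 8n\lambda_1.\end{equation}

We measure the distance from balls as follows. Let $V(r)=\max\{-\delta,\min\{r-1,\delta\}\}$ and
\begin{equation*}d(A)=\min_{z\in\R^n}\int\bigl(f_A(x)-f_{B+z}(x)\bigr)V(|x-z|)\,dx.\end{equation*}
The integrand is non-negative. Up to an additive constant, the integral equals $\int f_A(x)V(|x-z|)\,dx$. This is a $C^1$ function of $z$ which is at most $\delta$ and tends to $\delta$ at infinity, so the minimum exists. We say that $A$ is {\sl in position} if it is attained at $z=0$. In that case $\eta=f_A-f_B$ satisfies
\begin{equation}\label{eq:position}d(A)=\int|\eta(x)|\,|V(|x|)|\,dx,\qquad \int_{||x|-1|<\delta}\eta(x)\frac{x}{|x|}\,dx=0.\end{equation}
Clearly $d(B)=0$ and $|d(A)-d(A')|\ls\delta\int|f_A-f_{A'}|$.

\begin{lemma}\label{lem:local}Let $A$ be in position, with $d:=d(A)\ls d_0$, and let $\eta=f_A-f_B$. Then $\alpha(A)^2\ls 9nd$, and
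\begin{equation}\label{eq:local}\|\eta\|_s^2\ls(2-n^{-1/4})\,n\lambda_1d,\qquad \|f_A\|_s^2\ls\Bigl(1-\frac d{8n}\Bigr)\|f_B\|_s^2.\end{equation}
\end{lemma}

\noindent {\it Proof.} Put $L=2n\lambda_1d$, so that $\lambda_0d\ls L$. Write $\eta=\eta_0+\eta_1$, where $\eta_0$ is the restriction of $\eta$ to the shell $||x|-1|<\delta$. Then $\int|\eta_1|\ls d/\delta$. By \eqref{eq:riesz} and \eqref{eq:ballenergy},
\begin{equation}\label{eq:outer}\|\eta_1\|_s^2\ls 4\lambda_0\,\frac d\delta\Bigl(\frac{d_0}\delta\Bigr)^{\tau/n}\ls\frac L{n^2},\end{equation}
because $d_0^{\tau/n}=\exp(-\log^2n)$.

In polar coordinates, $\eta_0=\int_{1-\delta}^{1+\delta}u_r\sigma_r\,dr$ with $u_r(\theta)=n\omega_nr^{n-1}\eta(r\theta)$. The function $u_r$ has the sign of $r-1$, and $|u_r|\ls n':=n(1+\delta)^n$. Define
\begin{equation*}\psi_+=\int_1^{1+\delta}u_r\,dr,\quad \psi_-=-\int_{1-\delta}^1u_r\,dr,\quad \varphi=\psi_+-\psi_-,\quad \psi=\psi_++\psi_-.\end{equation*}
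On every ray, the bathtub principle gives $\int_{1-\delta}^{1+\delta}|u_r|\,|r-1|\,dr\gr(\psi_+^2+\psi_-^2)/(2n')$. Hence
\begin{equation}\label{eq:L2}\int\varphi^2d\sigma\ls 2n'd,\qquad \int\psi^2d\sigma\ls 4n'd\ls 8nd.\end{equation}
In particular, $\alpha(A)\ls\int|\eta|\ls\sqrt{8nd}+d/\delta\ls3\sqrt{nd}$.

By \eqref{eq:position}, $\varphi$ has no component of degree one. Its mean is $-\int\eta_1$. So \eqref{eq:eigen} and \eqref{eq:L2} give
\begin{equation}\label{eq:sphere}\|\varphi\sigma\|_s^2\ls 2n'\lambda_2d+\lambda_0d^2/\delta^2\ls\bigl(1-n^{-1/4}+O(1/n)\bigr)L.\end{equation}

Next we compare $\eta_0$ with $\varphi\sigma$. Let $v_t=\int_t^{1+\delta}u_r\,dr$ for $t>1$, and $v_t=-\int_{1-\delta}^tu_r\,dr$ for $t<1$. Then $0\ls v_t\ls\psi$. For a test function $\zeta$, write $\zeta(r\theta)-\zeta(\theta)=\int_1^r\langle\theta,\nabla\zeta(t\theta)\rangle\,dt$. Fubini's theorem then shows that
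\begin{equation*}\eta_0-\varphi\sigma=-\int_{1-\delta}^{1+\delta}{\rm div}(\theta v_t\sigma_t)\,dt.\end{equation*}
By \eqref{eq:energy}, \eqref{eq:eigen} and \eqref{eq:L2},
\begin{equation*}\|{\rm div}(\theta v_t\sigma_t)\|_s^2\ls s(n-2-s)\sum_{i=1}^n\|\theta_iv_t\sigma_t\|_{s+2}^2\ls n^2t^{-s-2}\lambda_0(s+2)\int\psi^2d\sigma\ls16n^4L.\end{equation*}
Thus $\|\eta_0-\varphi\sigma\|_s\ls8n^{-2}\sqrt L$. Together with \eqref{eq:outer} and \eqref{eq:sphere}, this gives $\|\eta\|_s^2\ls(1-n^{-1/4}+O(1/n))L$. The first inequality in \eqref{eq:local} follows.

For the second, write the potential $|\cdot|^{-s}*f_B$ as $U(|x|)$. The function $U$ is decreasing. Since $\nabla f_B=-n\theta\sigma$, for $e\in S^{n-1}$ we have
\begin{equation*}U'(r)=-n\int|re-\theta|^{-s}\langle\theta,e\rangle\,d\sigma(\theta),\qquad U'(1)=-n\lambda_1.\end{equation*}
As $|re-\theta|^2\gr r|e-\theta|^2$, for $|r-1|\ls\delta$ we get
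\begin{equation*}|U''(r)|\ls ns\,r^{-(s+1)/2}\lambda_0(s+1)\ls4n^4\lambda_1.\end{equation*}
Hence $-U'\gr(n-4)\lambda_1$ on $[1-\delta,1+\delta]$, and so $|U(r)-U(1)|\gr(n-4)\lambda_1|V(r)|$ for all $r$. Now $\eta$ has integral zero, is non-positive in $B$ and is non-negative outside $B$. Therefore
\begin{equation*}\|f_B\|_s^2-\|f_A\|_s^2=2\int|\eta(x)|\,|U(|x|)-U(1)|\,dx-\|\eta\|_s^2\gr(n^{3/4}-8)\lambda_1d\gr\lambda_1d.\end{equation*}
It remains to use \eqref{eq:ballenergy}. \prend

\begin{lemma}\label{lem:global}If $d(A)\gr d_0$, then $\|f_A\|_s^2\ls\bigl(1-\frac{d_0}{8n}\bigr)\|f_B\|_s^2$.\end{lemma}

\noindent {\it Proof.} Let $A_0=A$, and let $A_j=A_{j-1}^{H_j}$ be successive polarizations converging to $B$ in measure. Take the first $j$ with $d(A_j)<d_0$. Translate $H_j$ continuously, from a position in which it contains $A_{j-1}$ to its actual position. The corresponding polarizations of $A_{j-1}$ form a path from $A_{j-1}$ to $A_j$, which is continuous in measure. So one of them, say $A'$, has $d(A')=d_0$. Since $\|f_A\|_s\ls\|f_{A'}\|_s$, the claim follows from Lemma \ref{lem:local} applied to a translate of $A'$. \prend

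\section{Estimates for maximal sections}\label{sect4}

Let $N=n/2$. We have $\widehat{f_B}(\xi)=b(|\xi|)$, where
\begin{equation*}b(\rho)=\bar b(\rho)J_N(\rho),\qquad \bar b(\rho)=\Gamma(N+1)(2/\rho)^N.\end{equation*}
We use the following facts about the Bessel function $J_N$; see \cite{Watson}. One has $|J_N|\ls1$ on $[0,\infty)$, and $J_N(N)\gr cN^{-1/3}$ with an absolute constant $c>0$. The positive zeros $j_1<j_2<\cdots$ of $J_N$ exceed $N$, and $b(\rho)=\prod_i(1-\rho^2/j_i^2)$. Finally, for $0<q<N$,
\begin{equation}\label{eq:Z}Z_q:=\int_0^\infty b(\rho)\rho^{q-1}d\rho=\frac{2^{q-1}\Gamma(q/2)\Gamma(N+1)}{\Gamma(N+1-q/2)}.\end{equation}
In particular, $Z_{k+2}=km\,Z_k$.

The product formula shows that $1/b(\rho)=\sum_{i\gr0}\beta_i\rho^{2i}$ on $[0,N]$, with $\beta_0=1$ and all $\beta_i>0$. Our weight is
\begin{equation*}W(\rho)=\sum_{2i\ls N}\beta_i\rho^{2i}+\frac{(\rho/N)^N}{b(N)}.\end{equation*}
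It is a finite sum $\sum_a\kappa_a\rho^a$, with $\kappa_a>0$ and exponents $0\ls a\ls N$.

\begin{lemma}\label{lem:weight}Let $\e=d_0^2$. For $1\ls q\ls N-\tau+2$,
\begin{equation*}\int_0^\infty\Bigl(\Bigl|\frac1W-b\Bigr|+|b^2W-b|\Bigr)\rho^{q-1}d\rho\ls\e Z_q.\end{equation*}
\end{lemma}

\noindent {\it Proof.} Denote the expression in parentheses by $\Phi(\rho)$, and let
\begin{equation*}y(\rho)=\frac{J_N(\rho)}{J_N(N)}=\Bigl(\frac\rho N\Bigr)^N\frac{b(\rho)}{b(N)}.\end{equation*}
On $[0,N]$ we have $\sum_{2i>N}\beta_i\rho^{2i}\ls(\rho/N)^N/b(N)$. Thus $1\ls bW\ls1+y$, and $\Phi\ls2by$ there.

To estimate $y$, put $\vartheta=-\rho b'/b=\sum_i2\rho^2/(j_i^2-\rho^2)$. Then $\vartheta(0)=0$ and $\vartheta'>0$ on $(0,N]$. The equation $b''+(2N+1)b'/\rho+b=0$ becomes
\begin{equation*}\rho\vartheta'=(N-\vartheta)^2-(N^2-\rho^2).\end{equation*}
By continuity, $\rho y'/y=N-\vartheta>\sqrt{N^2-\rho^2}$ on $(0,N]$. So $y$ increases on $[0,N]$, and for $0\ls h\ls\frac12$,
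\begin{equation}\label{eq:y}y(Ne^{-h})\ls\exp\Bigl(-N\int_0^h\sqrt{1-e^{-2u}}\,du\Bigr)\ls\exp\bigl(-\tfrac23Nh^{3/2}\bigr).\end{equation}

For $\rho\gr N$, the weight $W$ lies between $(\rho/N)^N/b(N)=1/(J_N(N)\bar b(\rho))$ and twice this quantity. Hence $1/W\ls\bar b$ and $b^2W\ls2\bar b/J_N(N)$ there. Combined with the bound on $[0,N]$, this shows that $\Phi\ls n\bar b$ on $(0,\infty)$.

Let $t=N-q\gr\tau-2$, $h=t^2/(12N^2)$ and $\rho_1=Ne^{-h}$. Since $\Gamma'(x)/\Gamma(x)<\log x$ for $x>0$,
\begin{equation*}\frac{\Gamma(\frac{N+t}2)}{\Gamma(\frac{N-t}2)}\ls\Bigl(\frac N2\Bigr)^t\exp\int_0^{t/2}\log\Bigl(1-\frac{4x^2}{N^2}\Bigr)dx\ls\Bigl(\frac N2\Bigr)^te^{-t^3/(6N^2)}.\end{equation*}
Therefore, by \eqref{eq:Z},
\begin{equation}\label{eq:tail}\frac1{Z_q}\int_{\rho_1}^\infty\bar b\,\rho^{q-1}d\rho=\frac{N+t}t\Bigl(\frac2N\Bigr)^te^{ht}\,\frac{\Gamma(\frac{N+t}2)}{\Gamma(\frac{N-t}2)}\ls ne^{-t^3/(12N^2)}\ls1.\end{equation}
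In particular, $\int_0^{\rho_1}b\rho^{q-1}d\rho\ls2Z_q$. We use $\Phi\ls2by(\rho_1)$ and \eqref{eq:y} on $[0,\rho_1]$, and $\Phi\ls n\bar b$ and \eqref{eq:tail} on $[\rho_1,\infty)$. This gives
\begin{equation*}\frac1{Z_q}\int_0^\infty\Phi\rho^{q-1}d\rho\ls4e^{-t^3/(63N^2)}+n^2e^{-t^3/(12N^2)}.\end{equation*}
Since $t^3/N^2\gr n^{1/4}\log^3n$, the right hand side is at most $d_0^2$. \prend

\medskip

\noindent {\bf Proof of Theorem \ref{th:max}.} It suffices to treat bounded open sets. Indeed, if $D$ is compact, its open $t$-neighborhoods contain $D$ and converge to it in measure as $t\to0$, so \eqref{eq:max} passes to the limit. By homogeneity and translation invariance, we may thus assume that $D$ is open, bounded, of volume $\omega_n$ and in position. Put $d=d(D)$ and $\eta=f_D-f_B$.

\smallskip

{\sl Step 1: Fourier representation.} For $E\in G_{n,k}$, let $\mu_E$ be Lebesgue measure on $E$ divided by $k\omega_kZ_k$. Then $\int_E b\,d\mu_E=1$, and for $\Psi\gr0$,
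\begin{equation}\label{eq:polar}\int_{G_{n,k}}\int_E\Psi\,d\mu_E\,d\nu_{n,k}(E)=\frac1{Z_k}\int_0^\infty\int_{S^{n-1}}\Psi(\rho\theta)\,d\sigma(\theta)\,\rho^{k-1}d\rho.\end{equation}
Define
\begin{equation*}Q_E(f)=\int_E|\widehat f(\xi)|^2W(|\xi|)\,d\mu_E(\xi),\qquad Q(f)=\int_{G_{n,k}}Q_E(f)\,d\nu_{n,k}(E).\end{equation*}
By \eqref{eq:energy} and \eqref{eq:polar},
\begin{equation}\label{eq:Q}Q(f)=\sum_aw_a\|f\|_{k+a}^2,\qquad w_a>0.\end{equation}
All the exponents satisfy $1\ls k+a\ls n-\tau$, by \eqref{eq:range}. So the results of Section \ref{sect3} apply to every term. Lemma \ref{lem:weight}, with $q=k$ and $q=k+2$, gives
\begin{equation}\label{eq:three}\int_E\frac{d\mu_E}W\ls1+\e,\qquad Q(f_B)\ls1+\e,\qquad\sum_{i=1}^nQ(\partial_if_B)\ls(1+\e)km.\end{equation}

By \eqref{eq:riesz}, $Q(f_D)$ is finite. So for almost every $E$, the Cauchy-Schwarz inequality shows that $\widehat{f_D}\in L^1(\mu_E)$. For such $E$ the function
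\begin{equation*}g_E(x)=\int_E\widehat{f_D}(\xi)e^{i\langle x,\xi\rangle}d\mu_E(\xi),\qquad x\in E,\end{equation*}
is continuous. By Fourier inversion it equals $|D\cap(x+E^\perp)|/\omega_m$ for almost every $x\in E$. The normalization is checked on the ball, for which this function is
\begin{equation*}g_0(x)=(1-|x|^2)_+^{m/2}.\end{equation*}
Since $D$ is open, $x\mapsto|D\cap(x+E^\perp)|$ is lower semicontinuous, so its supremum equals its essential supremum. Thus
\begin{equation}\label{eq:M}M_k(D)=\int_{G_{n,k}}\sup_{x\in E}g_E(x)\,d\nu_{n,k}(E).\end{equation}

{\sl Step 2: the case $d\gr d_0$.} We have
\begin{equation*}\sup g_E\ls\int_E|\widehat{f_D}|\,d\mu_E\ls\frac12Q_E(f_D)+\frac12\int_E\frac{d\mu_E}W.\end{equation*}
Integrate over $E$ and use Lemma \ref{lem:global}, \eqref{eq:Q} and \eqref{eq:three}. Since $\e=d_0^2$ and $\alpha(D)\ls2$,
\begin{equation*}M_k(D)\ls(1+\e)\Bigl(1-\frac{d_0}{16n}\Bigr)\ls1-\frac{d_0}{20n}\ls1-c_n\alpha(D)^2.\end{equation*}

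{\sl Step 3: the case $d<d_0$.} Here we compare the maximal sections with the central ones. By Lemma \ref{lem:weight} and the bound $1-\cos u\ls\min\{2,u^2/2\}$,
\begin{align*}\int_E\bigl(1-\cos\langle x,\xi\rangle\bigr)\frac{d\mu_E(\xi)}{W(|\xi|)}&\ls1-g_0(x)+\e\min\{2,km|x|^2/2\}\\&\ls(1+n^2\e)\bigl(1-g_0(x)\bigr).\end{align*}
In the last step we used $1-g_0(x)\gr\min\{1,|x|^2\}$. Let $R_E=g_E-g_0$, so that $R_E(x)=\int_E\widehat\eta(\xi)e^{i\langle x,\xi\rangle}d\mu_E(\xi)$. The Cauchy-Schwarz inequality gives
\begin{equation*}|R_E(x)-R_E(0)|^2\ls2(1+n^2\e)\,Q_E(\eta)\bigl(1-g_0(x)\bigr).\end{equation*}
Since $\sqrt{2uv}-v\ls u/2$ for $u,v\gr0$, it follows that for all $x\in E$,
\begin{equation}\label{eq:gain}g_E(x)-g_E(0)=R_E(x)-R_E(0)-\bigl(1-g_0(x)\bigr)\ls\tfrac12(1+n^2\e)\,Q_E(\eta).\end{equation}

We now average the two terms $g_E(0)$ and $Q_E(\eta)$. By \eqref{eq:polar}, the mean of $g_E(0)$ is a constant multiple of the absolutely convergent integral $\int\widehat{f_D}(\xi)|\xi|^{k-n}d\xi$. By Parseval's formula, it is a constant multiple of $\int f_D(x)|x|^{-k}dx$. Testing on $B$ shows that the constant is $m/n$. Using the signs of $\eta$ as in Lemma \ref{lem:local}, we obtain
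\begin{equation}\label{eq:loss}\int g_E(0)\,d\nu_{n,k}(E)=1-\frac mn\int|\eta(x)|\,\bigl||x|^{-k}-1\bigr|\,dx\ls1-(1+\delta)^{-k-1}\,\frac{km}n\,d.\end{equation}
Next, $\partial_if_B=-n\theta_i\sigma$, so $\sum_i\|\partial_if_B\|_s^2=n^2\lambda_1(s)$. The first inequality in \eqref{eq:local} therefore reads
\begin{equation*}\|\eta\|_s^2\ls(2-n^{-1/4})\,\frac dn\sum_{i=1}^n\|\partial_if_B\|_s^2.\end{equation*}
Summing with the weights $w_a$ and using \eqref{eq:three}, we get
\begin{equation}\label{eq:Qeta}Q(\eta)\ls(2-n^{-1/4})(1+\e)\,\frac{km}n\,d.\end{equation}
Finally, combine \eqref{eq:M}, \eqref{eq:gain}, \eqref{eq:loss} and \eqref{eq:Qeta}. Since $km/n\gr\frac12$ and $\alpha(D)^2\ls9nd$,
\begin{equation*}M_k(D)\ls1-\Bigl(\frac12n^{-1/4}-O(1/n)\Bigr)\frac{km}n\,d\ls1-\frac dn\ls1-c_n\alpha(D)^2.\end{equation*}
This completes the proof. \prend

\section{Sections of small dimension}\label{sect5}

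Bodies of revolution with constant maximal hyperplane sections were constructed by Nazarov, Ryabogin and Zvavitch \cite{NRZ}. For our counterexample it is enough to make the sections constant to second order.

\medskip

\noindent {\bf Proof of Theorem \ref{th:small} (i).} For $m=1$, let $K=B$ and let $D$ be a body of constant width $2$ which is not a ball. It has a chord of length $2$ in every direction, and $|D|<|B|$ by Urysohn's inequality.

Let $m=2$. Put $\chi(z)=-z^4+\frac65z^6$, and for small $\e>0$ define
\begin{equation*}D=\bigl\{(y,z)\in(\R^{n-1}\times\R)\cap2B:\ |y|^2+(z-\e|y|^2)^2\ls1+\e^2\chi(z)\bigr\}.\end{equation*}
Below, error terms may depend on $n$. The defining function is a $C^2$-small perturbation of $|x|^2$, so $D$ is a convex body. Without the term $\e^2\chi$, it would be the image of $B$ under a volume preserving shear. That term changes the radial function by $\frac12\e^2\chi(\theta_n)+O(\e^3)$. Since $\int\theta_n^4\,d\sigma=\frac3{n(n+2)}$ and $\int\theta_n^6\,d\sigma=\frac{15}{n(n+2)(n+4)}$,
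\begin{equation}\label{eq:volume}|D|=\omega_n\Bigl(1-\frac{3(n-2)}{2(n+2)(n+4)}\,\e^2+O(\e^3)\Bigr).\end{equation}

Let $F\in G_{n,2}$. Choose an orthonormal basis $v_1,v_2$ of $F$ with $v_1\perp e_n$, and put $S=\langle v_2,e_n\rangle$ and $C=\sqrt{1-S^2}$. Choose a unit vector $v\perp F$ with $\langle v,e_n\rangle=C$, and let $h=C(1-\frac32S^2)$. Write the boundary points of $D\cap(\e hv+F)$ as $\e hv+r(t)(v_1\cos t+v_2\sin t)$. With $\zeta=S\sin t$ and $a=\zeta-\zeta^3$, the equation of $\partial D$ gives, uniformly in $F$ and $t$,
\begin{equation*}r^2=1+2\e a+\e^2\bigl[6a^2+2hC(1-3\zeta^2)-h^2-(1-\zeta^2)^2+\chi(\zeta)\bigr]+O(\e^3).\end{equation*}
Average over $t$. The mean of $a$ is zero, and the means of $\zeta^2,\zeta^4,\zeta^6$ are $\frac12S^2,\frac38S^4,\frac5{16}S^6$. The first four terms in the bracket have total mean $\frac38S^4(1-S^2)$, and $\chi(\zeta)$ has mean $-\frac38S^4(1-S^2)$. So the section has area $\pi+O(\e^3)$.

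Consequently, $K=(1-c\e^3)B$ satisfies \eqref{eq:hyp} for a suitable $c=c(n)$. By \eqref{eq:volume}, $|K|>|D|$ when $\e$ is small. \prend

\medskip

For part (ii) we use an inequality of Schneider \cite{Schneider}: among convex bodies $D\subset\R^n$ of given volume, the integral
\begin{equation}\label{eq:schneider}\int_{G_{n,m}}\int_{F^\perp}|D\cap(x+F)|^{n+1}\,dx\,d\nu_{n,m}(F)\end{equation}
is largest for ellipsoids.

\medskip

\noindent {\bf Proof of Theorem \ref{th:small} (ii).} Assume that $|D|=\omega_n$. Fix $F$, let $g(x)=|D\cap(x+F)|$ on $F^\perp$, and let $\phi=(g/\max g)^{1/m}$. By the Brunn-Minkowski inequality, $\phi$ is concave on its support, and $v(t)=|\{\phi\gr t\}|^{1/k}$ is concave on $(0,1]$. Hence $v(t)/(1-t)$ is non-decreasing.

For a positive integer $q$, the number $\binom{q+k}k\int\phi^q$ is the mean of $(v(t)/(1-t))^k$ with respect to the probability density proportional to $t^{q-1}(1-t)^k$ on $[0,1]$. These densities increase stochastically with $q$, so this number is non-decreasing in $q$. Comparing the exponents $m$ and $q=m(n+1)$, we get
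\begin{equation}\label{eq:cone}(\max g)^n\ls\frac\Lambda{\omega_n}\int_{F^\perp}g^{n+1},\qquad\Lambda=\prod_{i=1}^k\frac{q+i}{m+i}.\end{equation}
Since $q+k=(m+1)n$ and $n!/m!\gr(n/e)^k$, we have $\Lambda\ls(e(m+1))^k$.

Let $\gamma(x)=\Gamma(\frac{x+3}2)/\Gamma(\frac{x+2}2)$. This function increases and satisfies $\gamma(x)\gamma(x+1)=\frac{x+2}2$, so $\frac{x+1}2\ls\gamma(x)^2\ls\frac{x+2}2$. For $D=B$, the integral \eqref{eq:schneider} equals
\begin{equation*}\omega_m^n\omega_n\prod_{i=0}^{k-1}\frac{\gamma(m+i)}{\gamma(q+i)}\ls\omega_m^n\omega_n\Bigl(\frac{n+1}{(m+1)\Lambda}\Bigr)^{1/2}\ls\omega_m^n\omega_n\bigl(2^k/\Lambda\bigr)^{1/2}.\end{equation*}
Integrate \eqref{eq:cone} over $F$ and apply H\"older's and Schneider's inequalities. This gives $M_k(D)^n\ls(2e(m+1))^{k/2}$. Since $(|K|/\omega_n)^{m/n}\ls M_k(D)$ by \eqref{eq:shadow}, the result follows. \prend

\footnotesize
\begin{thebibliography}{99}

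\bibitem{Beckner} W.~Beckner, {\sl Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. {\bf 138} (1993), 213--242.
\bibitem{BS} F.~Brock and A.~Yu.~Solynin, {\sl An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. {\bf 352} (2000), 1759--1796.
\bibitem{BC} A.~Burchard and G.~R.~Chambers, {\sl A stability result for Riesz potentials in higher dimensions}, arXiv:2007.11664.
\bibitem{BP} H.~Busemann and C.~M.~Petty, {\sl Problems on convex bodies}, Math. Scand. {\bf 4} (1956), 88--94.
\bibitem{Christ1} M.~Christ, {\sl Estimates for the $k$-plane transform}, Indiana Univ. Math. J. {\bf 33} (1984), 891--910.
\bibitem{Christ2} M.~Christ, {\sl A sharpened Riesz-Sobolev inequality}, arXiv:1706.02007.
\bibitem{Falconer} K.~J.~Falconer, {\sl Continuity properties of $k$-plane integrals and Besicovitch sets}, Math. Proc. Cambridge Philos. Soc. {\bf 87} (1980), 221--226.
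\bibitem{Fradelizi} M.~Fradelizi, {\sl Sections of convex bodies through their centroid}, Arch. Math. {\bf 69} (1997), 515--522.
\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, {\sl A note on a theorem of M.~Christ}, arXiv:1909.04598.
\bibitem{FP} N.~Fusco and A.~Pratelli, {\sl Sharp stability for the Riesz potential}, arXiv:1909.11441.
\bibitem{Gardner} R.~J.~Gardner, {\sl Geometric Tomography}, second edition, Cambridge University Press (2006).
\bibitem{GK} A.~Giannopoulos and A.~Koldobsky, {\sl Variants of the Busemann-Petty problem and of the Shephard problem}, Int. Math. Res. Not. (2017), no.~3, 921--943.
\bibitem{Hosle1} J.~Hosle, {\sl On the comparison of measures of convex bodies via projections and sections}, Int. Math. Res. Not. (2021), no.~17, 13046--13074.
\bibitem{Hosle2} J.~Hosle, {\sl The isomorphic section-projection problem for convex bodies}, arXiv:2607.10881.
\bibitem{KPP} R.~Karasev, A.~Petrunin and A.~Plakhov, {\sl An isoperimetric inequality for mean shadow}, arXiv:2606.10608.
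\bibitem{LL} E.~H.~Lieb and M.~Loss, {\sl Analysis}, second edition, Amer. Math. Soc. (2001).
\bibitem{MY} E.~Milman and A.~Yehudayoff, {\sl Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. {\bf 36} (2023), 1061--1101.
\bibitem{NRZ} F.~Nazarov, D.~Ryabogin and A.~Zvavitch, {\sl An asymmetric convex body with maximal sections of constant volume}, J. Amer. Math. Soc. {\bf 27} (2014), 43--68.
\bibitem{OS} D.~M.~Oberlin and E.~M.~Stein, {\sl Mapping properties of the Radon transform}, Indiana Univ. Math. J. {\bf 31} (1982), 641--650.
\bibitem{Schneider} R.~Schneider, {\sl Inequalities for random flats meeting a convex body}, J. Appl. Probab. {\bf 22} (1985), 710--716.
\bibitem{VS} J.~Van Schaftingen, {\sl Explicit approximation of the symmetric rearrangement by polarizations}, Arch. Math. {\bf 93} (2009), 181--190.
\bibitem{Watson} G.~N.~Watson, {\sl A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press (1944).

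\end{thebibliography}

\bigskip

\noindent {\bf Keywords:} Busemann-Petty problem; Shephard problem; Maximal sections; Riesz energy; Polarization.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A40; Secondary 52A20, 52A23, 44A12.

\end{document}
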